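\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\1{\mathbf{1}}
\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}
\def\Var{\operatorname{Var}}\def\Trel{T_{\mathrm{rel}}}

\title{The second term for the Fredrickson--Andersen model in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the two-spin facilitated Fredrickson--Andersen model on $\Z^2$, each site with at least two infected neighbours is resampled at rate one, and becomes infected with probability $q$. Hartarsky, Martinelli and Toninelli found the leading term of the logarithm of its infection time as $q\to0$, but their bounds leave even the sign of the next term undecided.

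We prove that the infection time and the relaxation time are both
\[\exp\bigg(\frac{\pi^2}{9q}-\frac{\Theta(1)}{\sqrt q}\bigg).\]
The proof carries over to the dynamics the weighted counting of hierarchies, based on double gaps, with which Hartarsky and Morris found the second term for bootstrap percolation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time scales of the two-spin facilitated Fredrickson--Andersen model (FA-2f) on $\Z^2$ at low density. We will prove an upper bound on these time scales that agrees with the known lower bound up to the constant in the second term.

The model was introduced in 1984 by Fredrickson and Andersen~\cite{FA} to describe the liquid-glass transition. Its state is a set $A\subset\Z^2$ of \emph{infected} sites. Let $c_x$ be the indicator that $x$ has at least two neighbours in $A$. Each site $x$ with $c_x=1$ is resampled at rate one, becoming infected with probability $q$ and healthy otherwise. The process is reversible with respect to the product measure $\mu$ of density $q$, and we always start it from $\mu$. Its Dirichlet form is
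\[\cD(f)=q(1-q)\,\mu\big(\Gamma_{\Z^2}f\big),\qquad\text{where}\qquad \Gamma_Xf(A):=\sum_{x\in X}c_x\big(f(A\triangle\{x\})-f(A)\big)^2 .\]
The \emph{relaxation time} $\Trel$ is the least constant such that $\Var(f)\le\Trel\,\cD(f)$ for every local function $f$. The \emph{infection time} $\tau_0$ is the first time at which the origin is infected.

The monotone counterpart of FA-2f is two-neighbour bootstrap percolation, in which every site with two infected neighbours becomes infected and stays so. Aizenman and Lebowitz~\cite{AL} found the order of the logarithm of its infection time $\tau_0^{\mathrm{BP}}$, and Holroyd~\cite{Hol} found the leading constant. Gravner and Holroyd~\cite{GH} showed that the next term is negative, and Gravner, Holroyd and Morris~\cite{GHM} determined it up to a polylogarithmic factor. That factor was removed by Hartarsky and Morris~\cite{HM}, so that with high probability
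\begin{equation}\label{eq:BP}
\log\tau_0^{\mathrm{BP}}=\frac{\pi^2}{18q}-\frac{\Theta(1)}{\sqrt q}.
\end{equation}
Hartarsky and Teixeira~\cite{HTe} have since identified the implicit constant.

Progress on FA-2f has been slower, because the process is not monotone. Cancrini, Martinelli, Roberto and Toninelli~\cite{CMRT} proved that $\Trel$ is finite, and Martinelli and Toninelli~\cite{MT} that $\log\Trel=O(q^{-1}\log^2(1/q))$. Hartarsky, Martinelli and Toninelli~\cite[Theorem~1.3]{HMT} then established the sharp threshold
\begin{equation}\label{eq:HMT}
\frac{\pi^2}{9q}-\frac{O(1)}{\sqrt q}\le\log\E[\tau_0]\le\frac{\pi^2}{9q}+\frac{(\log(1/q))^{O(1)}}{\sqrt q},
\end{equation}
and showed that $\log\tau_0$ obeys the same bounds with high probability. Their lower bound is deduced from~\cite{HM}. Their upper bound comes from the motion of rare `mobile droplets', and its positive error term accounts for the time that a droplet needs to rearrange itself. That time had been predicted by Toninelli, Biroli and Fisher~\cite{TBF} to be $\exp(\Theta(1)/\sqrt q)$. It is thus of the same order as the entropic gain behind the minus sign in~\eqref{eq:BP}, and it is not clear in advance which of the two effects is stronger. We will show that the entropy wins.

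\begin{thm}\label{thm:main}
There exist constants $C>c>0$ such that, for all sufficiently small $q$, both $\log\Trel$ and $\log\E[\tau_0]$ lie in the interval
\[\bigg[\frac{\pi^2}{9q}-\frac{C}{\sqrt q},\ \frac{\pi^2}{9q}-\frac{c}{\sqrt q}\bigg].\]
So does $\log\tau_0$, with probability tending to $1$ as $q\to0$.
\end{thm}

The lower bounds follow from~\eqref{eq:HMT}, and our contribution is the upper bounds. In particular, the theorem implies the two-dimensional case of a conjecture of Hartarsky and Toninelli~\cite[Conjecture~5.9]{HTo}, which states that $q\log\Trel\to\pi^2/9$.

The idea that we take from~\cite{HM} is that a hierarchy of height $\Theta(q^{-1/2})$ can be specified with a bounded number of weighted choices per step, because double gaps locate its rectangles. There it is used to bound the probability that a rectangle is internally filled. Here it will show that different ways of moving a droplet hardly overlap. Our droplets are modelled on those of~\cite{HMT}, where a Poincar\'e inequality is also proved one scale at a time. The idea of gaining entropy by varying the steps of growth is from~\cite{GH}.

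Section~\ref{sec:outline} contains an outline of the proof, and Section~\ref{sec:basic} the definition of our droplets. In Section~\ref{sec:key} we prove two lemmas on moving a droplet, and in Section~\ref{sec:hier} we count the hierarchies that result from iterating them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:open} lists some open problems.

\section{An outline of the proof}\label{sec:outline}

The main step is to construct a random droplet that is cheap to move by one lattice spacing. We write $\mu_X$ for integration over the sites of $X$, the other sites being fixed. A set of sites is \emph{occupied} if it meets $A$, and \emph{empty} otherwise. Given $L$, put $Q_y:=y+[0,L)^2$. Given a probability density $\phi$ (with respect to $\mu$) that depends only on the sites of $Q_0$, let $\phi_y$ be its translate to $Q_y$, and put $\nu_yf:=\mu_{Q_y}(\phi_yf)$.

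\begin{thm}\label{thm:droplet}
There exists $c>0$ such that the following holds for all sufficiently small $q$, with $\cE:=\exp\big(\pi^2/(9q)-c/\sqrt q\big)$. There are an integer $L\in[q^{-3},2q^{-3}]$ and a density $\phi\le e^{2/q}$ as above with this property. For each local function $f$ and each rectangle $R$ with sides $L$ and $L+1$, there is a function $f_R$, not depending on the sites of $R$, such that
\begin{equation}\label{eq:droplet}
\mu_{R\setminus Q_y}\Big(\1\{R\setminus Q_y\text{ is occupied}\}\,\big|\nu_yf-f_R\big|\Big)\le\big(\cE\,\mu_R(\Gamma_Rf)\big)^{1/2}
\end{equation}
for both squares $Q_y\subset R$, and for every configuration outside $R$.
\end{thm}

We will deduce from this that $\Trel\le q^{-O(1)}\cE$, by an orthogonal decomposition of the variance. The rest of this section is an informal account of the proof of Theorem~\ref{thm:droplet}.

A droplet is built from nested rectangles, each obtained from the previous one by adding a strip with no double gap. The strips have widths $s_1,s_2,\dots$, and are added alternately in the two directions. We call the sequence of widths a \emph{schedule}. For each schedule that we use, the droplet has probability about $e^{-\pi^2/(9q)}$.

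To resample a droplet, we slide its inner part across the last strip. This part can advance by many columns at once, except at a column whose infected sites lie close to the top or the bottom. At the critical scale $1/q$, one column in about $w_k:=1/(qs_{k+1})$ is of this kind, and so the slide takes about $s_{k+2}/w_k$ moves. We will prove this with a loss of only an absolute constant factor per level. Iterating gives a sum over sequences of nested rectangles, which we call \emph{hierarchies}.

The same awkward columns create double gaps, and these allow the sides of the $k$th rectangle to be read off from the configuration with precision $w_k$. Distinct hierarchies therefore contribute nearly disjoint events. If the order of magnitude of each $s_k$ is prescribed, then the gain from this disjointness cancels the cost of sliding, up to a constant factor per level whose size we do not control. We break the tie by making the order of magnitude random too. We choose $s_k$ between $10/\sqrt q$ and $M/\sqrt q$ with probability proportional to $1/s_k$, which gains a further factor of order $\log M$ per level. For large $M$ this exceeds all of the absolute constants lost along the way.

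\section{Basic facts and definitions}\label{sec:basic}

Fix a large integer $M$, and let $q$ be sufficiently small depending on $M$. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute; \emph{in particular, they do not depend on $M$}. The notation $o(\cdot)$ refers to $q\to0$ with $M$ fixed. Put
\[u:=\lceil q^{-1/2}\rceil,\qquad m:=2M\lfloor u/M^2\rfloor,\qquad \rho:=e^{-\pi^2/(9q)},\qquad \bar q:=-\log(1-q).\]
All intervals are intervals of integers.

\subsection{Preliminaries}

A \emph{double gap} in a rectangle is a pair of consecutive empty columns, or of consecutive empty rows. A rectangle is \emph{crossed} from left to right if no two consecutive columns are empty and its last column is occupied. The other three directions are treated likewise, and a rectangle of width zero counts as crossed. Being crossed from left to right is preserved by adding rows, and by concatenating crossed rectangles with the same rows. If the column to the left of such a rectangle is fully infected, then the bootstrap process fills the rectangle.

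If $S\subset R$ are rectangles with the same rows, or with the same columns, let $T(S,R)$ be the event that each of the (at most two) rectangles forming $R\setminus S$ is crossed in the direction away from $S$.

Following Holroyd~\cite{Hol}, define
\[g(z):=-\log\frac{v+\sqrt{v(4-3v)}}{2},\qquad\text{where } v=1-e^{-z}.\]
This function is positive and decreasing, and $g(z)\le-\log v$. By~\cite[Proposition~5]{Hol}, $\int_0^\infty g=\pi^2/18$. Near zero, $g(z)+\frac12\log z$ is an analytic function of $\sqrt z$, and near infinity $g$ is an analytic function of $e^{-z}$. Hence
\begin{equation}\label{eq:g}
|g'(z)|=O(1/z)\qquad\text{and}\qquad|g''(z)|=O\big(z^{-2}e^{-z/2}\big).
\end{equation}

Put $\theta(b):=1-(1-q)^b$ and $\beta(b):=e^{-g(b\bar q)}$. Note that $\theta(b)\ge q$ for $b\ge1$, and that $\theta(b)\ge1/2$ for $b\ge1/q$. Let $t_s(b)$ be the probability that a rectangle of width $s$ and height $b$ is crossed from left to right. The following form of~\cite[Lemma~8]{Hol} will be convenient.

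\begin{lem}\label{lem:cross}
For all $s\ge0$ and $b\ge1$, we have $\theta(b)\beta(b)^s\le t_s(b)\le\beta(b)^s$.
\end{lem}

\begin{proof}
We have $t_0=1$, $t_1=\theta$ and $t_s=\theta t_{s-1}+\theta(1-\theta)t_{s-2}$. Since $\beta^2=\theta\beta+\theta(1-\theta)$ and $\theta\le\beta\le1$, the bounds follow by induction.
\end{proof}

\subsection{Schedules}

A \emph{schedule} $\sigma$ is a sequence $(a_k)_{k=-1}^n$ with $a_{-1}=a_0=10$, whose \emph{steps} $s_k:=a_k-a_{k-2}$ are chosen in three phases.
\begin{enumerate}
\item While $a_{k-2}<1/q$, set $s_k=\lfloor a_{k-2}^{3/5}\rfloor$. This phase ends at an even index $k_0$, with $a_{k_0-1}=a_{k_0}\in[1/q,2/q]$.
\item The indices $k_0<k\le k_1:=k_0+m$ are divided into rounds of length $2M$. The first $2M-2$ indices of a round are \emph{free}, and for them $s_k$ is any integer in $[10u,Mu]$. The last two steps are chosen so that the odd steps of the round sum to $M^2u$, and so do the even steps. These two steps lie in $[Mu,M^2u]$.
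\item For $k>k_1$, set $s_k=\lfloor a_{k-2}^{3/5}\rfloor$ if $a_{k-2}<q^{-11/10}$, and $s_k=\lfloor a_{k-2}/2\rfloor$ otherwise. Stop at the first even $n$ with $a_n\ge q^{-3}$, and put $L:=a_n=a_{n-1}$.
\end{enumerate}
Only the $a_k$ with free indices depend on $\sigma$. We have $a_{k_1}-a_{k_0}\le u^2\le2/q$. Also $n-m=O(q^{-11/25})$, so that
\begin{equation}\label{eq:few}
q^{-O(n-m)}=e^{o(m)}.
\end{equation}
We give the schedule $\sigma$ probability
\[p_\sigma:=\prod_{k\text{ free}}\frac1{Hs_k},\qquad\text{where}\qquad H:=\sum_{s=10u}^{Mu}\frac1s\ge\log\frac M{10}.\]

Let $\cF:=\{k:k_0<k\le k_1-2\}$, and note that every free index is in $\cF$. For $k\in\cF$, let $w_k$ be the largest power of $2$ not exceeding $1/(qs_{k+1})$. For all other $k$ let $w_k:=1$. Then
\begin{equation}\label{eq:w}
w_k\le u\qquad\text{and}\qquad1/2\le qw_ks_{k+1}\le1\qquad\text{for }k\in\cF,
\end{equation}
and, for all indices for which the terms are defined,
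\begin{equation}\label{eq:steps}
3\max\{w_{k-2},w_k\}\le s_k\le a_{k-2}/2\qquad\text{and}\qquad w_ks_{k+1}\le a_{k-1}.
\end{equation}

\subsection{Analytic estimates}

Our next lemma shows that all schedules have essentially the same cost.

\begin{lem}\label{lem:sum}
For any schedule, and any $b_k\in[a_k,a_k+3w_k]$,
\[\prod_{k=3}^n\beta(b_{k-1})^{b_k-b_{k-2}}=\rho\,e^{o(m)}.\]
\end{lem}

\begin{proof}
Let $V(x):=\int_0^xg(\bar qz)\,dz$ and $W(x,y):=4V\big(\frac{x+y}2\big)-V(x)-V(y)$. Suppose that $b_{k-2}\le x\le b_k$ and $y=b_{k-1}$. Then $x/2\le y\le2x$, and so by~\eqref{eq:g}
\[\partial_xW(x,y)-g(\bar qy)=2g\Big(\bar q\,\frac{x+y}2\Big)-g(\bar qx)-g(\bar qy)=O\Big(\frac{(x-y)^2}{x^2}\,e^{-qx/4}\Big).\]
If $x<q^{-11/10}$ then $|x-y|=O(x^{3/5})$, and the error is $O(x^{-4/5})$. Otherwise it is $O(\exp(-q^{-1/10}/4))$. We integrate over $x$ and sum over $k$. Since $W$ is symmetric, this gives
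\[\sum_{k=3}^n(b_k-b_{k-2})g(\bar qb_{k-1})=W(b_n,b_{n-1})-W(b_2,b_1)+O(q^{-11/50}).\]
Finally, $W(b_n,b_{n-1})=\pi^2/(9q)+O(1)$ and $W(b_2,b_1)=O(\log(1/q))$.
\end{proof}

\subsection{Droplets}

Fix a schedule. A \emph{$k$-interval} is an interval whose length is in $[a_k,a_k+3w_k]$. A \emph{$k$-rectangle} is the product of a $k$-interval and a $(k-1)$-interval, with the $k$-interval horizontal if $k$ is odd and vertical if $k$ is even. Definitions and arguments given for one parity of $k$ apply to the other after exchanging the coordinates.

\begin{defn}
For a $0$-rectangle $R$, let $G_0(R)$ be the event that $R\subset A$. For odd $k\ge1$ and a $k$-rectangle $R$, let $S_0$ and $S_1$ consist of the first and the last $a_{k-2}$ columns of $R$, respectively. These are $(k-1)$-rectangles, and we set
\[G_k(R):=\bigcup_{i\in\{0,1\}}\big(G_{k-1}(S_i)\cap T(S_i,R)\big).\]
\end{defn}

On the event $G_k(R)$, the bootstrap process started from $A\cap R$ fills $R$. The probability of $G_k(R)$ depends only on the dimensions of $R$. By Lemmas~\ref{lem:cross} and~\ref{lem:sum} and by~\eqref{eq:few}, every $n$-rectangle $R$ satisfies
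\begin{equation}\label{eq:prob}
\mu\big(G_n(R)\big)\ge q^{O(k_0)}\,2^{-n}\rho\,e^{o(m)}\ge\rho\,e^{-O(m)}.
\end{equation}

Fix a local function $f$. For a $k$-rectangle $R$, define
\[\bar f_R:=\mu_R\big(f\mid G_k(R)\big)\qquad\text{and}\qquad\Delta_k(R):=\mu_R\big(\1_{G_k(R)}|f-\bar f_R|\big).\]
Both are functions of the configuration outside $R$. Note that $\Delta_k(R)\le2\mu_R(\1_{G_k(R)}|f-z|)$ for every $z$ that does not depend on the sites of $R$.

\section{The key lemmas}\label{sec:key}

In this section the schedule is fixed. Our first lemma says that a droplet can absorb a strip that contains at most one awkward line.

\begin{lem}\label{lem:extend}
Let $2\le k\le n$, and let $S\subset S'$ be $k$-rectangles that differ only in the position of one side. Divide $S'\setminus S$ into lines parallel to that side.
\begin{enumerate}
\item[(a)] Fix a configuration on $S'\setminus S$ such that $T(S,S')$ holds, and at most one line has an infected site among its first $2s_k$ or last $2s_k$ sites. Then
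\[\mu_S\big(G_k(S)\cap G_k(S')\big)\ge\mu\big(G_k(S)\big)/4.\]
\item[(b)] If $k$ is even and $S'\setminus S$ consists of $\delta$ columns, then $\mu(G_k(S'))\ge t_\delta(a_{k-2})\,\mu(G_k(S))/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k$ be even and $S=I\times J$. The event $G_k(S)$ is the union of four equally likely events, one for each corner of $S$. If $I^\circ\times J^\circ$ is the $a_{k-3}\times a_{k-2}$ rectangle in a given corner, then the corresponding event is
\[G_{k-2}(I^\circ\times J^\circ)\cap T(I^\circ\times J^\circ,I\times J^\circ)\cap T(I\times J^\circ,S).\]
Suppose that the top side moves. The event of a bottom corner, together with $T(S,S')$, implies $G_k(S')$, which proves (a) in this case.

Suppose that the right side moves, so $S'=I'\times J$. The event of a left corner implies $G_k(S')$ whenever $(I'\setminus I)\times J^\circ$ is crossed from left to right, and this proves (b). By~\eqref{eq:steps} we have $|J|-a_{k-2}\le2s_k\le a_{k-2}$. So the two possible intervals $J^\circ$ cover $J$, and each contains all of $J$ except at most its first or last $2s_k$ elements. Under the hypothesis of (a), we can therefore choose $J^\circ$ so that every occupied column of $S'\setminus S$ has an infected site in the rows $J^\circ$. Then $(I'\setminus I)\times J^\circ$ is crossed. The other two sides are symmetric.
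\end{proof}

To state the second lemma, let $3\le k\le n$ be odd, let $R=(l^*,r^*]\times J$ be a $k$-rectangle, and write $a:=a_{k-2}$ and $w:=w_{k-2}$. Call a column $x$ of $R$ \emph{awkward} if it has an infected site among its first $2s_{k-1}$ or last $2s_{k-1}$ sites. Call it \emph{special} if it is awkward or $w$ divides $x$. We say that
\begin{itemize}
\item $r$ is a \emph{right stop} if $r\in\{l^*+a,r^*\}$, or if $r+1$ or $r+2$ is a special column of $R$;
\item $l$ is a \emph{left stop} if $l\in\{l^*,r^*-a\}$, or if $l$ or $l-1$ is a special column of $R$.
\end{itemize}
For a $(k-1)$-rectangle $S=(l,r]\times J\subset R$, let $F(S,R)$ be the event that $T(S,R)$ holds, $l$ is a left stop and $r$ is a right stop. This event depends only on the sites of $R\setminus S$.

\begin{lem}\label{lem:slide}
With this notation,
\[\Delta_k(R)\le\frac{O(1)}{\theta(a_{k-3})^3}\sum_S\mu_R\big(\1_{F(S,R)}\,\Delta_{k-1}(S)\big),\]
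where the sum is over the $(k-1)$-rectangles $S=(l,r]\times J\subset R$.
\end{lem}

\begin{proof}
Fix the configuration outside $R$, and denote the sum in the statement by $\Sigma$. Write $G$ for $G_{k-1}$, and put $\theta:=\theta(a_{k-3})\le\theta(|J|)$ and $\beta:=\beta(|J|)$. Let $\xi(S)$ be the number of columns of $R\setminus S$, and let $\Lambda:=\mu(G(S_0))\beta^{\xi(S_0)}$.

If $S$ has width $a+\delta$, then $\delta\le3w$. So~\eqref{eq:g} and~\eqref{eq:steps} give
\[\big(\beta/\beta(a_{k-3})\big)^\delta\le\exp\big(O(ws_{k-1}/a_{k-3})\big)=O(1).\]
By Lemmas~\ref{lem:extend}(b) and~\ref{lem:cross}, it follows that
\begin{equation}\label{eq:compare}
\mu\big(G(S)\big)\beta^{\xi(S)}\ge\Omega(\theta)\,\Lambda.
\end{equation}

\medskip\noindent\textbf{Step 1: consecutive stops.}
Suppose that $l^*+a\le r<r^*$ and that $(r,r^*]\times J$ is crossed from left to right. Let $r'=\operatorname{next}(r)$ be the least right stop greater than $r$ whose column is occupied. It exists, because $r^*$ is such a stop.

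No column $x\in(r+2,r']$ is special, since otherwise one of $x-1$ and $x-2$ would be an occupied right stop. Hence $r'-r\le w+1$. Moreover, if $r+1$ and $r+2$ are both awkward then $r'=r+1$. Hence $(r,r']$ contains at most one awkward column. Both $(r,r']\times J$ and $(r',r^*]\times J$ are crossed.

Note also that, for given $r'$, at most four right stops $r$ satisfy $\operatorname{next}(r)=r'$. Indeed, either $r\in\{l^*+a,r'-1\}$, or one of $r+1$ and $r+2$ is the last special column in $(l^*,r']$.

\medskip\noindent\textbf{Step 2: a path from $S_0$ to $S_1$.}
Let $Y$ be a random configuration on $R\setminus S_0$, with law $\mu$ conditioned on $T(S_0,R)$. Let $X$ be an independent configuration on $R\setminus S_1$, with law $\mu$ conditioned on $T(S_1,R)$. The \emph{halts} of $Y$ are $l^*+a$ and its successive images under $\operatorname{next}$, the last of which is $r^*$. The halts of $X$ are defined symmetrically, and run from $r^*-a$ down to $l^*$.

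We evaluate any function of the sites of $R\setminus S$, such as $\bar f_S$, by using $X$ to the left of $S$ and $Y$ to the right. A position $r>l^*+a$ is a halt exactly when it is a right stop and its column is occupied. In that case $Y$ is crossed if and only if its parts on either side of $r$ are crossed. So Lemma~\ref{lem:cross} gives, for $S=(l,r]\times J$ and any non-negative function $\varphi$ of the sites of $R\setminus S$,
\begin{equation}\label{eq:law}
\E\big[\varphi\,\1\{l\text{ and }r\text{ are halts}\}\big]\le\theta^{-2}\beta^{-\xi(S)}\mu_R\big(\1_{F(S,R)}\varphi\big).
\end{equation}

Now move from $S_0$ to $S_1$ by the following rule. From $(l,r]\times J$, advance $l$ to the following halt of $X$ if this leaves width at least $a$, and otherwise advance $r$ to the following halt of $Y$. The latter move is available when it is needed, since if $r=r^*$ then the former is allowed. Consecutive halts differ by at most $w+1$, so all widths lie in $[a,a+2w+1]$. Every rectangle on the path is therefore a $(k-1)$-rectangle.

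\medskip\noindent\textbf{Step 3: the cost of the path.}
Let $S=(l,r]\times J$ and $S'=(l,r']\times J$ be $(k-1)$-rectangles in $R$, with $r<r'$. Let $F'$ be the event that $F(S,R)$ holds and $\operatorname{next}(r)=r'$. By Step~1, $F'$ implies $F(S',R)$ and the hypothesis of Lemma~\ref{lem:extend}(a). The difference $\bar f_S-\bar f_{S'}$ does not depend on the sites of $S$. Using~\eqref{eq:law}, then Lemma~\ref{lem:extend}(a), and then~\eqref{eq:compare}, we obtain
\begin{align*}
\E\Big[|\bar f_S-\bar f_{S'}|\,&\1\{l,r\text{ are halts and }\operatorname{next}(r)=r'\}\Big]\\
&\le\frac{4}{\theta^2\beta^{\xi(S)}\mu(G(S))}\,\mu_R\big(\1_{F'}\1_{G(S)\cap G(S')}|\bar f_S-\bar f_{S'}|\big)\\
&\le\frac{O(1)}{\theta^3\Lambda}\,\mu_R\Big(\1_{F'}\big(\1_{G(S)}|f-\bar f_S|+\1_{G(S')}|f-\bar f_{S'}|\big)\Big).
\end{align*}
We sum this over all such pairs. For fixed $S$, the indicators $\1_{F'}$ sum to at most $\1_{F(S,R)}$. For fixed $S'$, they sum to at most $4\cdot\1_{F(S',R)}$, by Step~1. The total is thus $O(\Sigma/(\theta^3\Lambda))$. Pairs that differ in their left side are bounded in the same way, by reflection. Every move on the path is a pair of one of these two kinds, and hence
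\[\kappa:=\E|\bar f_{S_0}-\bar f_{S_1}|=O\big(\Sigma/(\theta^3\Lambda)\big).\]

Finally, let $z:=\E\bar f_{S_1}$. Since $\bar f_{S_0}$ depends only on $Y$, and $\bar f_{S_1}$ only on $X$, we have $\E|\bar f_{S_0}-z|\le\kappa$ and $\E|\bar f_{S_1}-z|\le2\kappa$. For $i\in\{0,1\}$ we have $F(S_i,R)=T(S_i,R)$, and the event $G(S_i)\cap T(S_i,R)$ has probability at most $\Lambda$. Therefore
\[\Delta_k(R)\le2\mu_R\big(\1_{G_k(R)}|f-z|\big)\le2\Sigma+6\Lambda\kappa,\]
as required.
\end{proof}

\section{Hierarchies}\label{sec:hier}

Iterating Lemma~\ref{lem:slide} produces a sum over nested sequences of rectangles. In this section we bound the second moment of that sum. Fix an $n$-rectangle $R$, and note that this notion does not depend on the schedule.

\subsection{Satisfied hierarchies}

A \emph{chain} consists of a schedule $\sigma$ and, for each $1\le k\le n$, a $k$-interval $I_k=(l_k,r_k]$, such that $I_k\subset I_{k+2}$ and $R_n=R$. Here $R_k$ denotes the $k$-rectangle formed from $I_k$ and $I_{k-1}$.

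Let $k\in\cF$ be odd. The right end of $I_k$ is \emph{anchored} if $r_k\in\{l_{k+2}+a_k,r_{k+2}\}$, or if $w_k$ divides $r_k+1$ or $r_k+2$. A \emph{mark} for this end is a site of $R_{k+2}$ in column $r_k+1$ or $r_k+2$, whose row is among the first $2s_{k+1}$ or last $2s_{k+1}$ elements of $I_{k+1}$. Thus $r_k$ is a right stop in $R_{k+2}$ if and only if it is anchored or one of its at most $8s_{k+1}$ possible marks is infected. We define anchored left ends, and their marks, from left stops in the same way.

\begin{defn}
A \emph{hierarchy} $\cH$ is a chain, together with a choice of one mark for each end of each $I_k$, $k\in\cF$, that is not anchored. Let $T(\cH):=\bigcap_{k=3}^nT(R_{k-1},R_k)$. We say that $\cH$ is \emph{satisfied}, and write $E(\cH)$ for this event, if $T(\cH)$ holds and all of its marks are infected. The \emph{skeleton} of $\cH$ is the sequence $(I_k)_{k\notin\cF}$.
\end{defn}

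There are at most $2m$ marks. They lie in different strips, so they are distinct, and none is in $R_{k_0}$. Writing $\sigma=\sigma(\cH)$ for the schedule of $\cH$, define
\[h_R:=\sum_\cH p_\sigma\1_{E(\cH)}.\]

\subsection{Fundamental properties}

\begin{lem}\label{lem:basic}
We have $\sum_\sigma p_\sigma\Delta^\sigma_n(R)\le e^{O(m)}\mu_R\big(h_R\sqrt{\Gamma_Rf}\big)$.
\end{lem}

\begin{proof}
A $2$-rectangle $R_2$ has $O(1)$ sites. Any configuration in $G_2(R_2)$ can be turned into the fully infected one by $O(1)$ allowed flips in $R_2$. Hence $\Delta_2(R_2)\le q^{-O(1)}\mu_{R_2}\big(\sqrt{\Gamma_{R_2}f}\big)$.

Now apply Lemma~\ref{lem:slide} for $k=n,\dots,3$. The product of the prefactors is $e^{O(n)}q^{-O(k_0)}$, which is $e^{O(m)}$ by~\eqref{eq:few}. For each chain, the indicator of $\bigcap_kF(R_{k-1},R_k)$ is at most the number of satisfied hierarchies with that chain. Averaging over $\sigma$ gives the result.
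\end{proof}

We will repeatedly use the fact that, outside $R_{k_0}$, conditioning on $E(\cH)$ at most doubles the density of infected sites.

\begin{lem}\label{lem:dom}
Let $V$ be a set of marks of $\cH$, and let $U\subset\Z^2$ be a finite set disjoint from $V\cup R_{k_0}$. Then $\mu\big(U\subset A\mid T(\cH),\,V\subset A\big)\le(2q)^{|U|}$.
\end{lem}

\begin{proof}
Divide $R_k\setminus R_{k-1}$ into columns for odd $k>k_0$, and into rows for even $k>k_0$. This partitions $R\setminus R_{k_0}$ into lines of length at least $1/q$. Outside $R_{k_0}$, the event $T(\cH)$ depends only on which of these lines are occupied, so let us condition on this information too. The lines are then independent. In a line that meets $V$, the remaining sites have law $\mu$. Any other occupied line is conditioned on an event of probability at least $1/2$.
\end{proof}

We next bound the expected number of satisfied hierarchies. Put
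\[\Pi_\sigma:=\prod_{k\in\cF}\frac{s_k}{w_k}.\]

\begin{lem}\label{lem:first}
The sum of $\mu(E(\cH))$ over the hierarchies with a given schedule $\sigma$ and a given skeleton is at most $\rho\,e^{O(m)}\Pi_\sigma$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:cross} and~\ref{lem:sum}, $\mu(T(\cH))\le\rho e^{o(m)}$. By Lemma~\ref{lem:dom}, each mark contributes a further factor of at most $2q$. So give an end of $I_k$ weight $1$ if it is anchored, and weight $16qs_{k+1}\le16/w_k$ otherwise. It suffices to bound the total weight of the chains.

Choose the intervals $I_k$, $k\in\cF$, in decreasing order of $k$. Any $w_k$ consecutive positions for an end have total weight $O(1)$. There are at most $3s_{k+2}$ consecutive possibilities for $l_k$, and then at most $3w_k+1$ for $r_k$. The total weight is therefore at most
\[\prod_{k\in\cF}O(s_{k+2}/w_k)\le e^{O(m)}M^4\,\Pi_\sigma,\]
and $M^4\le e^m$.
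\end{proof}

\subsection{The slack of a hierarchy}

We now measure how accurately the double gaps of $A$ locate the rectangles of $\cH$. For an interval $J$, let $\gamma(J)$ be the least $x\ge r_{k_0-1}$ such that either $x=r_{k_1-1}$ or $\{x+1,x+2\}\times J$ is empty. This depends only on $A$, $J$ and the skeleton, and it is increasing in $J$.

Let $I_k^+$ be the interval $I_k$ extended by $u$ at each end. Suppose that $\cH$ is satisfied and that $k\in\cF$ is odd. Then $(r_{k_0-1},r_k]\times I_{k-1}$ is crossed from left to right, and so $\gamma(I_{k-1})\ge r_k$. Define the \emph{slack} of the right end of $I_k$ to be
\[j_k:=\Big\lfloor\frac{\gamma(I^+_{k-1})-r_k}{w_k}\Big\rfloor\ge0.\]
Then
\begin{equation}\label{eq:locate}
r_k\le\gamma(J)<r_k+(j_k+1)w_k\qquad\text{whenever}\qquad I_{k-1}\subset J\subset I_{k-1}^+.
\end{equation}
The slacks of left ends, and of the ends of $I_k$ for even $k\in\cF$, are defined symmetrically.

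The \emph{$v$-rounding} of an interval is the smallest interval $(l,r]$ that contains it and has $l,r\in v\Z$. Let $\tilde I_k$ be the $w_k$-rounding of $I_k$. For odd $k\in\cF$, consider the sites outside $R_{k_0}$ whose column is within $3w_k$ of an end of $\tilde I_k$, and whose row is within $3s_{k+1}$ of an end of $\tilde I_{k+1}$. Let $B(\cH)$ be the union of these sets and of their analogues for even $k\in\cF$. This set contains all of the marks, and $|B(\cH)|=O(m/q)$ by~\eqref{eq:w}.

The \emph{total slack} $\Phi(\cH)$ is $|A\cap B(\cH)|$ plus the sum of the slacks of both ends of every $I_k$, $k\in\cF$. The next lemma shows that it is typically $O(m)$.

\begin{lem}\label{lem:slack}
There is an absolute constant $\varepsilon>0$ such that $\mu\big(e^{\varepsilon\Phi(\cH)}\mid E(\cH)\big)\le e^{O(m)}$ for every hierarchy $\cH$.
\end{lem}

\begin{proof}
In this proof, $\P$ and $\E$ refer to $\mu$ conditioned on $E(\cH)$. By Lemma~\ref{lem:dom},
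\[\E\,e^{|A\cap B(\cH)|}\le e^{2m}\big(1+2q(e-1)\big)^{|B(\cH)|}=e^{O(m)}.\]
We will show that, for all non-negative integers $i_k$ indexed by the odd $k\in\cF$,
\begin{equation}\label{eq:tail}
\P\big(j_k\ge i_k\text{ for all odd }k\in\cF\big)\le\exp\Big(O(m)-\Omega(1)\sum_ki_k\Big).
\end{equation}
Summing over the $i_k$ then gives $\E\exp(\varepsilon'\sum_kj_k)\le e^{O(m)}$ for an absolute constant $\varepsilon'>0$. The other three directions are symmetric, and the lemma follows by H\"older's inequality.

To prove~\eqref{eq:tail}, let $N_k:=(r_k,r_k+i_kw_k]$. We may assume that $r_k+i_kw_k\le r_{k_1-1}$ for each $k$, since otherwise the probability is zero. For each odd $i\in(k_0,k_1)$, divide $(r_{i-2},r_i]$ into triples of consecutive columns, starting from the left. Discard the at most two columns left over, and every triple containing the column of a mark. In all, $O(m)$ columns are discarded. For each remaining triple $\tau$, let
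\[K(\tau):=\{k:\tau\subset N_k\}\qquad\text{and}\qquad y(\tau):=q\sum_{k\in K(\tau)}s_{k+1}.\]
The sum of $qs_{k+1}$ over all odd $k\in\cF$ is at most $2$, and so $y(\tau)\le2$. For each $k$, at most two columns of $N_k$ lie in a triple that is not contained in $N_k$. Hence, by~\eqref{eq:w},
\begin{equation}\label{eq:area}
3\sum_\tau y(\tau)\ge q\sum_ks_{k+1}|N_k|-O(m)\ge\frac12\sum_ki_k-O(m).
\end{equation}

Fix a triple $\tau\subset(r_{i-2},r_i]$ with $K(\tau)\ne\emptyset$, and let $k:=\min K(\tau)$. Every element of $K(\tau)$ is at most $i-2$, and every step in the second phase is at least $10u$. Therefore
\[|I_{i-1}\setminus I^+_{k-1}|\ge a_{i-1}-a_{k-1}-5u\ge\frac{y(\tau)}{2q}.\]
Let $O_\tau$ be the following event in $\tau\times I_{i-1}$: the first column is occupied, the second is empty, and the third is occupied but has no infected site in the rows $I^+_{k-1}$. Since $1/q\le|I_{i-1}|\le5/q$, we have $\mu(O_\tau)\ge\eta y(\tau)$ for an absolute constant $\eta\in(0,1/2)$.

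If we take any configuration in $E(\cH)$ and replace its restriction to $\tau\times I_{i-1}$ by one in $O_\tau$, then it remains in $E(\cH)$. So under $\P$, conditionally on all sites outside $\tau\times I_{i-1}$, the event $O_\tau$ has probability at least $\eta y(\tau)$.

Call $\tau$ \emph{spoiled} if $\tau\times(I^+_{k-1}\setminus I_{i-1})$ is occupied. These sets have at most $6u$ sites each. They are disjoint from one another, from all of the sets $\tau\times I_{i-1}$, from $R_{k_0}$ and from the marks. By Lemma~\ref{lem:dom}, any $b$ given triples are all spoiled with probability at most $(12uq)^b\le2^{-b}$.

If $O_\tau$ holds and $\tau$ is not spoiled, then the last two columns of $\tau$ form a double gap in the rows $I^+_{k-1}$, and so $j_k<i_k$. We reveal the sites outside the sets $\tau\times I_{i-1}$, and then these sets one at a time. It follows that the probability in~\eqref{eq:tail} is at most
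\[\E\prod_\tau\Big(1-\eta y(\tau)+\eta y(\tau)\1\{\tau\text{ is spoiled}\}\Big)\le\prod_\tau\Big(1-\frac{\eta y(\tau)}2\Big),\]
where we expanded the product to obtain the inequality. Now~\eqref{eq:tail} follows from~\eqref{eq:area}.
\end{proof}

\subsection{Weighted counting}

The following deterministic lemma plays the role of the weighted count of hierarchies in~\cite[Section~5]{HM}. It is the source of the factor $H^{-m/2}$, on which the whole proof depends.

\begin{lem}\label{lem:count}
Fix a configuration $A$, a skeleton and an integer $j\ge0$. The sum of $p_\sigma\Pi_\sigma$ over the satisfied hierarchies with this skeleton and with $\Phi(\cH)\le j$ is at most
\[H^{-m/2}\,(2+j/m)^{O(m)}.\]
\end{lem}

\begin{proof}
Let us call a factor \emph{affordable} if it is at most $(2+j/m)^{O(m)}$. We first choose the slacks of all of the ends. There are at most $\binom{j+2m}{2m}$ choices, which is affordable. We then determine the hierarchy in four steps.

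\medskip\noindent\textbf{Step 1: the numbers $w_k$.}
Choose the $u$-roundings of the intervals $I_k$, $k\in\cF$, in increasing order of $k$. When we reach $k$, we know an interval $J$ with $I_{k-1}\subset J\subset I_{k-1}^+$. Indeed, we may take the previous rounding, or $I_{k_0}$ if $k=k_0+1$. By~\eqref{eq:locate}, $r_k$ lies in a known set of $(j_k+1)w_k$ consecutive integers. Since $w_k\le u$, its rounding has at most $j_k+2$ possible values, and the same applies to $l_k$. By the AM--GM inequality, the product of these numbers over all ends is affordable.

We now know every $a_k$ up to an error of $O(u)$, and hence also every $s_k$. The steps of the second phase are at least $10u$, so they are known up to a bounded factor. As $w_k$ is a power of $2$, this leaves $O(1)$ choices for each $w_k$.

\medskip\noindent\textbf{Step 2: the roundings $\tilde I_k$.}
Repeat the first part of Step~1, with $w_k$-roundings in place of $u$-roundings. Again each end has at most two more possibilities than its slack, and so the number of choices is affordable.

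\medskip\noindent\textbf{Step 3: the schedule.}
Each $a_k$ with a free index is now confined to $O(w_k)$ values. So there are at most $e^{O(m)}\prod_{k\text{ free}}w_k$ possible schedules. For each of them,
\[p_\sigma\Pi_\sigma=\prod_{k\text{ free}}\frac1{Hw_k}\prod_{k\in\cF\text{ not free}}\frac{s_k}{w_k}.\]
At least $m/2$ indices are free. The last product has at most $m/M$ factors, each at most $2qs_ks_{k+1}=O(M^4)$, and so it is $e^{O(m)}$. The sum of $p_\sigma\Pi_\sigma$ over the possible schedules is therefore at most $e^{O(m)}H^{-m/2}$.

\medskip\noindent\textbf{Step 4: the marks and the exact ends.}
The set $B(\cH)$ is now known, and it contains at most $j$ infected sites. Choose which ends carry marks, in at most $2^{2m}$ ways. For each of the four directions, choose the set of marks of the ends facing that way. This is a subset of $A\cap B(\cH)$ of size at most $m$, so there are at most $\binom{j+m}m$ choices.

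The mark of the right end of $I_k$, for odd $k$, has its column in $(r_k,r_{k+2}]$. These intervals are disjoint and ordered, so the assignment of marks to ends is determined. The same holds in the other directions.

Finally, choose the intervals $I_k$ in decreasing order of $k$. An end with a known mark has at most two possible positions. An anchored end has $O(1)$ possible positions, given $\tilde I_k$, $a_k$ and $I_{k+2}$. So the number of choices in this step is affordable, and the lemma follows.
\end{proof}

Combining the last three lemmas gives the bound that we need.

\begin{prop}\label{prop:second}
For every $n$-rectangle $R$, we have $\mu(h_R^2)\le\rho\,e^{O(m)}H^{-m/2}$.
\end{prop}

\begin{proof}
By~\eqref{eq:few} there are $e^{o(m)}$ skeletons. By the triangle inequality, it thus suffices to bound $\mu(h^2)$, where $h$ is the part of $h_R$ that comes from one skeleton. By the Cauchy--Schwarz inequality,
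\[h^2\le\bigg(\sum_{\cH\text{ satisfied}}p_\sigma\Pi_\sigma\,e^{-\varepsilon\Phi(\cH)}\bigg)\bigg(\sum_{\cH\text{ satisfied}}\frac{p_\sigma}{\Pi_\sigma}\,e^{\varepsilon\Phi(\cH)}\bigg).\]
By Lemma~\ref{lem:count}, for every configuration the first factor is at most
\[H^{-m/2}\sum_{j\ge0}e^{-\varepsilon j}(2+j/m)^{O(m)}\le e^{O(m)}H^{-m/2}.\]
By Lemmas~\ref{lem:slack} and~\ref{lem:first}, the second factor has expectation at most $\rho e^{O(m)}\sum_\sigma p_\sigma=\rho e^{O(m)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first assemble the proof of our bound for a single droplet.

\begin{proof}[Proof of Theorem~\ref{thm:droplet}]
Note that the squares $Q_y$, and the rectangles with sides $L$ and $L+1$, are $n$-rectangles. Define
\[\phi:=\sum_\sigma p_\sigma\frac{\1_{G^\sigma_n(Q_0)}}{\mu(G^\sigma_n(Q_0))}\qquad\text{and}\qquad f_R:=\sum_\sigma p_\sigma\bar f^\sigma_R.\]
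Then $\nu_yf=\sum_\sigma p_\sigma\bar f^\sigma_{Q_y}$. Since $\pi^2/9<2$, it follows from~\eqref{eq:prob} that $\phi\le e^{2/q}$.

Let $Q=Q_y\subset R$. If the single line $R\setminus Q$ is occupied, then Lemma~\ref{lem:extend}(a) applies to the pair $Q\subset R$. Hence, for each schedule,
\[\frac{\mu(G_n(Q))}4\,\mu_{R\setminus Q}\Big(\1\{R\setminus Q\text{ is occupied}\}\,|\bar f_Q-\bar f_R|\Big)\le\mu_R\big(\Delta_n(Q)\big)+\Delta_n(R).\]
We average over $\sigma$, and apply~\eqref{eq:prob} and Lemma~\ref{lem:basic}, followed by the Cauchy--Schwarz inequality and Proposition~\ref{prop:second}. The left-hand side of~\eqref{eq:droplet} is then at most
\[\rho^{-1}e^{O(m)}\mu_R\Big((h_Q+h_R)\sqrt{\Gamma_Rf}\Big)\le\Big(\rho^{-1}e^{O(m)}H^{-m/2}\mu_R(\Gamma_Rf)\Big)^{1/2}.\]
The implicit constant does not depend on $M$, whereas $H\ge\log(M/10)$. So we may fix $M$ large enough that $e^{O(m)}H^{-m/2}\le e^{-m}$. Since $m\ge q^{-1/2}/M$, the theorem holds with $c=1/M$.
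\end{proof}

It remains to pass from one droplet to the whole lattice. We will decompose the variance along an ordering of the sites, as is also done in~\cite{MT}, and bring a droplet to each site along the usual radial flow in $\Z^2$.

Let $\|\cdot\|$ be the norm of $L^2(\mu)$. The functions $\chi_U:=\prod_{x\in U}(\1\{x\in A\}-q)/\sqrt{q(1-q)}$, for finite $U\subset\Z^2$, form an orthonormal basis. Order $\Z^2$ lexicographically, comparing first coordinates first, and write $x\prec X$ if $x$ precedes every site of $X$. Let $P_x$ be the orthogonal projection onto the span of those $\chi_U$ for which $x$ is the last element of $U$. Then
\[\Var(f)=\sum_x\|P_xf\|^2,\qquad\text{and}\qquad P_x=P_x\mu_X\quad\text{if }x\prec X.\]

\begin{lem}\label{lem:orth}
Let $X$ be finite, and let $b$ be a function of the sites of $X$ with $\mu(b)=0$. Then
\[\sum_{x\prec X}\|P_x\mu_X(bf)\|^2\le\|b\|^2\sum_{z\in X}\|P_zf\|^2.\]
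\end{lem}

\begin{proof}
Write $\hat f$ and $\hat b$ for the coefficients in the basis above. The left-hand side equals
\[\sum_U\bigg(\sum_{\emptyset\ne V\subset X}\hat b(V)\hat f(U\cup V)\bigg)^2,\]
where $U$ ranges over the non-empty finite sets all of whose elements precede $X$. Apply the Cauchy--Schwarz inequality, and note that the last element of $U\cup V$ lies in $X$.
\end{proof}

\begin{lem}\label{lem:flow}
Let $N\ge2$, and let $F$ map the box $y_0+[0,N)^2$ to a Hilbert space. Then
\[\Big\|F(y_0)-\frac1{N^2}\sum_yF(y)\Big\|^2\le O(\log N)\sum_{yy'}\|F(y)-F(y')\|^2,\]
where the last sum is over the edges of the box.
\end{lem}

\begin{proof}
Join $y_0$ to each $y$ by a monotone lattice path that stays within distance $2$ of the straight segment. An edge at distance $d$ from $y_0$ is used by a proportion $O(1/(d+1))$ of these paths. The squares of these proportions sum to $O(\log N)$, and the result follows from the Cauchy--Schwarz inequality.
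\end{proof}

\begin{prop}\label{prop:gap}
With $\cE$ as in Theorem~\ref{thm:droplet}, we have $\Trel\le q^{-O(1)}\cE$.
\end{prop}

\begin{proof}
Let $f$ be a local function, and let $N:=\lceil e^{2/q}\rceil$. For $x\in\Z^2$, put $x':=x+(1,0)$ and $D_x:=x'+[0,N)^2$. For $y\in D_x$ we have $x\prec Q_y$, and we set $F_x(y):=P_x\nu_yf$. Let $\bar F_x$ be the average of $F_x$ over $D_x$. Then
\begin{equation}\label{eq:three}
\Var(f)\le3\sum_x\Big(\|P_xf-\bar F_x\|^2+\|\bar F_x-F_x(x')\|^2+\|F_x(x')\|^2\Big).
\end{equation}

We will bound the three sums in turn, using the following densities. If $C$ is a set of at least $L-1$ sites that is disjoint from $Q_y$, put
\[\psi_{y,C}:=\phi_y\,\1\{C\text{ is occupied}\}/\theta(|C|).\]
This has mean $1$. Since $L\ge q^{-3}$ and $\phi\le e^{2/q}$,
\begin{equation}\label{eq:psi}
\|\psi_{y,C}-\phi_y\|^2=\|\phi\|^2\big(\theta(|C|)^{-1}-1\big)\le e^{-1/q}.
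\end{equation}

\medskip\noindent\textbf{Claim 1:} $\sum_x\|P_xf-\bar F_x\|^2=o(1)\Var(f)$.

\smallskip
For $y\in D_x$ we have $F_x(y)-P_xf=P_x\mu_{Q_y}((\phi_y-1)f)$. By convexity and Lemma~\ref{lem:orth}, the sum is at most
\[\frac1{N^2}\sum_y\sum_{x\prec Q_y}\big\|P_x\mu_{Q_y}\big((\phi_y-1)f\big)\big\|^2\le\frac{e^{2/q}L^2}{N^2}\Var(f),\]
which proves the claim.

\medskip\noindent\textbf{Claim 2:} $\sum_x\|\bar F_x-F_x(x')\|^2\le q^{-O(1)}\cE\,\cD(f)+o(1)\Var(f)$.

\smallskip
Let $yy'$ be an edge of $\Z^2$, and put $R:=Q_y\cup Q_{y'}$, $\psi:=\psi_{y,R\setminus Q_y}$ and $\psi':=\psi_{y',R\setminus Q_{y'}}$. If $y,y'\in D_x$, then $x\prec R$ and
\[F_x(y)-F_x(y')=P_x\mu_R\big((\psi-\psi')f\big)+P_x\mu_R(bf),\]
where $b:=\phi_y-\psi-\phi_{y'}+\psi'$. By Theorem~\ref{thm:droplet}, both $\mu_R(\psi f)$ and $\mu_R(\psi'f)$ are within $2(\cE\mu_R(\Gamma_Rf))^{1/2}$ of $f_R$. By the orthogonality of the $P_x$, Lemma~\ref{lem:orth} and~\eqref{eq:psi}, it follows that
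\[\sum_{x\,:\,y,y'\in D_x}\|F_x(y)-F_x(y')\|^2\le32\,\cE\,\mu(\Gamma_Rf)+8e^{-1/q}\sum_{z\in R}\|P_zf\|^2.\]
Each site lies in $O(L^2)$ of the rectangles $R$. Summing over the edges and applying Lemma~\ref{lem:flow} proves the claim, since $\log N=O(1/q)$.

\medskip\noindent\textbf{Claim 3:} $\sum_x\|F_x(x')\|^2\le q^{-O(1)}\cE\,\cD(f)+o(1)\Var(f)$.

\smallskip
Let $R:=Q_x\cup Q_{x'}$ and $X:=R\setminus\{x\}$, so that $x\prec X$. Put $\psi:=\psi_{x',X\setminus Q_{x'}}$. Then
\[F_x(x')=P_x\big(\mu_X(\psi f)-f_R\big)+P_x\mu_X\big((\phi_{x'}-\psi)f\big),\]
because $f_R$ does not depend on the site $x$, and so $P_xf_R=0$. Each of the two states of $x$ has probability at least $q$. Hence Theorem~\ref{thm:droplet} gives
\[|\mu_X(\psi f)-f_R|\le\frac2q\big(\cE\,\mu_R(\Gamma_Rf)\big)^{1/2}\]
for both states. By Lemma~\ref{lem:orth} and~\eqref{eq:psi}, it follows that
\[\|F_x(x')\|^2\le8q^{-2}\cE\,\mu(\Gamma_Rf)+2e^{-1/q}\sum_{z\in R}\|P_zf\|^2.\]
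Summing over $x$ proves the claim.

\medskip
Inserting the three claims into~\eqref{eq:three} gives $\Var(f)\le q^{-O(1)}\cE\,\cD(f)+o(1)\Var(f)$, uniformly in $f$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound on $\Trel$ follows from Proposition~\ref{prop:gap}, after decreasing $c$. To pass to $\tau_0$ we use a standard argument. If $f$ vanishes whenever the origin is infected, then $\mu(f)^2\le(1-q)\mu(f^2)$, and so
\[q\,\mu(f^2)\le\Var(f)\le\Trel\,\cD(f).\]
The semigroup of the process killed at time $\tau_0$ therefore has norm at most $e^{-qt/\Trel}$ on $L^2(\mu)$. Thus $\P(\tau_0>t)\le e^{-qt/\Trel}$, and $\E[\tau_0]\le\Trel/q$. Decreasing $c$ once more, we obtain the upper bounds on $\E[\tau_0]$ and on $\tau_0$.

The lower bounds on $\E[\tau_0]$ and $\tau_0$ are those of~\cite[Theorem~1.3]{HMT}, stated in~\eqref{eq:HMT}. The lower bound on $\Trel$ follows from them, since $\Trel\ge q\,\E[\tau_0]$.
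\end{proof}

\section{Open problems}\label{sec:open}

The constant $c$ given by our proof is very small, and it is natural to ask for the true one.

\begin{conj}
There is a constant $\lambda>0$ such that $\log\Trel$ and $\log\E[\tau_0]$ are both equal to $\pi^2/(9q)-(\lambda+o(1))/\sqrt q$ as $q\to0$.
\end{conj}

As noted in~\cite{HTe}, the argument of~\cite{HMT} shows that such a constant can be at most twice the corresponding constant in~\eqref{eq:BP}. It would be interesting to know whether this inequality is strict. If it is, then the second term separates $\tau_0$ from $(\tau_0^{\mathrm{BP}})^2$.

A second direction is FA-2f on $\Z^d$ for $d\ge3$, where we expect the second term to be negative and of order $q^{-1/(2(d-1))}$. The argument of Proposition~\ref{prop:gap} makes little use of the dimension, so the main task is to extend Theorem~\ref{thm:droplet}.

\end{document}
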